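# Two queues of guards: a short proof that full circulant polygons are star-shaped

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete, Friedrichs, Kröller and Schmidt proved that every full circulant polygon of order k ≥ 4 is star-shaped. We give a short proof that quotes no geometric theorem. Four guards are split into two queues, and they pull a centre of mass towards their Radon point along lines of sight. The proof does not use Helly's theorem and never examines the boundary of the polygon. It needs only that the polygon is a closed set.

## 1. The theorem and previous results

Let P ⊆ ℝᵈ. A point p *sees* q if the segment [p,q] lies in P. The *kernel* of P is the set of points that see all of P, and P is *star-shaped* if its kernel is nonempty.

Let P be a closed polygonal region in the plane, possibly with holes, containing guards g₁,…,g_k and witnesses w₁,…,w_k. Following [2, Definition 1], P is a *full circulant polygon of order k* if

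1. each gᵢ sees every witness except wᵢ, and
2. every point of P sees at least k − 1 of the guards.

The main theorem of *Facets for Art Gallery Problems* is the following.

**Theorem 1** (Fekete, Friedrichs, Kröller and Schmidt [2, Theorem 2]). *A full circulant polygon of order k ≥ 4 is star-shaped.*

They also show that it fails for k = 3.

Their proof uses three lemmas: any two guards cover P; P has no holes; and two disjoint convex polygons are separated by one of their defining half-planes. The last two lemmas use Helly's theorem. The proof then divides P into three regions, distinguishes three kinds of edges, and shows by a three-case analysis that two auxiliary convex sets meet.

I know of no other published proof of Theorem 1. However, classical results give two quicker deductions, and a simplification should be measured against these too. Both start from the observation that any three points of P see a common guard, since together they miss at most three.

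- **From Krasnosel'skii's theorem** [3]. A nonempty compact planar set is star-shaped if every three of its points see a common point. This gives Theorem 1 at once, but it contains all the difficulty. Its standard proof applies Helly's theorem for infinite families to the convex hulls of the visibility regions. A nearest-point argument then shows that any point common to these hulls lies in the kernel. See [1, Section 2] for this argument in a more general setting.

- **From half-planes.** The kernel of a polygon is the intersection of the inner half-planes of its edges (see [4] for simple polygons). The midpoints of any three edges see a common guard, so any three of these half-planes meet, and Helly's theorem applies. A complete proof along this route must establish Helly's theorem and the half-plane description, allowing for holes.

## 2. What is new

We prove the following statement directly.

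**Theorem 2.** *Let P ⊆ ℝᵈ be closed, and let g₁,…,g_{d+2} ∈ P. Suppose that every point of P sees all but at most one of these guards. Then P is star-shaped.*

Theorem 1 is the case d = 2, applied to any four of the k guards. The witnesses are not needed.

The contribution is the proof. For compact P, the statement of Theorem 2 also follows from Krasnosel'skii's theorem in ℝᵈ.

Step 1 below is Radon's classical argument [5], written out in full. Steps 2 and 3 are, to my knowledge, new. The general idea of imitating one motion by many small alternating motions is familiar, for example from the Lie–Trotter product formula [6]. Working with centres of mass makes the order of the steps irrelevant, so no error accumulates.

## 3. The proof

**Step 1: two teams with the same centre.** The system

$$\sum_i\lambda_i=0,\qquad \sum_i\lambda_i g_i=0$$

has d + 1 scalar equations and d + 2 unknowns, so it has a nonzero solution. The *teams* A = {i : λᵢ > 0} and B = {i : λᵢ < 0} are disjoint and nonempty. After scaling the solution, the weights mᵢ = |λᵢ| satisfy

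$$\sum_{i\in A}m_i=\sum_{i\in B}m_i=1,\qquad \sum_{i\in A}m_ig_i=\sum_{i\in B}m_ig_i=:z. \tag{1}$$

We claim that z lies in the kernel. Fix x ∈ P and 0 < t < 1. Since P is closed, it suffices to show that (1 − t)x + tz ∈ P.

**Step 2: a walk inside P.** Fix a positive integer n, and line up each team in a queue. Start with a mass 1 − t at x, and repeat the following move.

> Of the two guards at the fronts of the queues, choose one, gᵢ, that sees the current centre of mass c. Add a mass (t/n)mᵢ at gᵢ, and send that guard to the back of its queue.

If c ∈ P, the move is possible, because c misses at most one guard. The new centre of mass lies on [c,gᵢ] ⊆ P. By induction, the walk can always continue and its centre of mass stays in P.

**Step 3: where the walk ends.** Divide the moves of each team into consecutive *rounds*, in each of which every member moves once. By (1), a complete round of either team adds total mass t/n with centre z.

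Stop as soon as the two teams together have completed n rounds. These rounds contribute total mass t with centre z. At most one further round is unfinished. Let Uₙ be the set of indices that have moved in it, with Uₙ empty if there is no such round. The final centre of mass is

$$c_n=\frac{(1-t)x+tz+\frac tn\sum_{i\in U_n}m_ig_i}{1+\frac tn\sum_{i\in U_n}m_i}\in P .$$

Both sums are bounded independently of n, because Uₙ ⊆ {1,…,d+2}. Hence cₙ → (1 − t)x + tz as n → ∞. Since P is closed, this point lies in P. ∎

This completes the proofs of Theorems 1 and 2.

## 4. Comparison and remarks

Nothing in this section is needed for the proof.

### What each proof uses

| Proof | Finding a candidate point | Showing that it sees everything |
|---|---|---|
| Original [2] | Helly's theorem, a separation lemma, three cases | Exclusion of holes (Helly again), a decomposition of P |
| Via Krasnosel'skii | Helly's theorem for infinite families of compact sets | Nearest points and supporting half-planes |
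| Via half-planes | Helly's theorem | The half-plane description of the kernel |
| Section 3 | One linear dependence | Two queues and one limit |

The standard proof of Helly's theorem [5] consists of Step 1 together with an induction on the number of sets. So the earlier routes, when written out, already contain Step 1. Steps 2 and 3 replace both that induction and all analysis of the boundary. Holes, collinear guards and sight lines through vertices need no separate treatment.

### A variant for polygons

Step 1 also removes Helly's theorem from the half-plane route. The resulting argument is the usual one behind the half-plane description, applied to z alone. Unlike Section 3, it needs a perturbation and two facts about polygons: P is the closure of its interior, and near each boundary point other than a vertex, P coincides with a closed half-plane.

Suppose that [x,z] ⊄ P for some x ∈ P. Since P is closed, this persists when x moves slightly. We may therefore assume that x is an interior point, differs from z, and lies on no line joining z to a vertex other than z.

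Let w be the first boundary point on the way from x to z. It lies strictly between x and z, so it is not a vertex. Near w, the polygon coincides with a closed half-plane H. The segment reaches w from the interior of H, so z ∉ H.

On the other hand, w misses at most one guard, so it sees a whole team. Every point seen by w lies in H, so z ∈ H by (1). This is a contradiction.

### The point z can be the only choice

When four guards form a convex quadrilateral, the teams are the two pairs of opposite corners, and z is the crossing of the diagonals. The kernel can consist of this point alone.

Let P be the union of the triangle with vertices (−1,0), (2,0), (0,1) and its rotations about the origin through 90°, 180° and 270°. This is an octagon shaped like a pinwheel. Place the guards at (±1,0) and (0,±1). Each of the four triangles contains three guards, so every point of P sees at least three guards.

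The tip (2,0) sees only points with nonnegative second coordinate. In particular, it misses the guard (0,−1). By symmetry, the four tips are witnesses that make P a full circulant polygon of order 4. They confine the kernel to four half-planes whose intersection is the origin, which is z.

### Closedness cannot be dropped

Remove the centre from a disc, and choose four guards so that no line through two of them passes through the centre. Every point of this set misses at most one guard. However, no point sees its own reflection in the centre, so the set is not star-shaped.
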